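\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CtoD}{\mathrm{CD}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\CU}{\mathrm{CU}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
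\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Separating the chain-completeness theorem\\ from the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A classical theorem, associated with Iwamura, Cohn, Bruns, and Markowsky, says that if every chain in a poset has a supremum, then so does every directed subset. We show that over $\ZF$ this theorem lies strictly between dependent choice and the axiom of choice, and is equivalent to a L\"owenheim--Skolem principle for elementary chains. The version that assumes suprema only for well-ordered chains is strictly stronger. Even that version, together with Iwamura's lemma and any prescribed amount of dependent choice, does not imply choice for pairs. On the other hand, the axiom of choice is equivalent to the statement that every directed set is the union of a well-ordered chain of well-orderable directed subsets.
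\end{abstract}

To verify that all directed subsets of a poset have suprema, it is enough to check the chains, or even just the well-ordered chains. This fact, often called Markowsky's theorem, is in routine use in order theory, universal algebra, and domain theory (see \cite{Bruns, Cohn, Markowsky}, and \cite{GL} for its history). It is usually derived from Iwamura's lemma \cite{Iwamura}, which writes an infinite directed set as an increasing union of smaller ones. The known proofs apply the well-ordering theorem or Zorn's lemma to arbitrarily large sets, and it is easy to see that some choice is needed. This raises the ``Reversal Question'': is the theorem, like Zorn's lemma itself, equivalent to the axiom of choice? The fixed point theorems for chain-complete and directed-complete posets have been compared in weak foundations \cite{BL}, but we know of no earlier answer to this question. Here we give a negative answer, for both versions of the theorem and for Iwamura's lemma. We also find that the two versions have different strengths.

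After collecting terminology, we give a criterion for all of these results to hold in the absence of choice (Proposition~\ref{criterion}). Next we attach a directed poset $D(\fA)$ to each first-order structure $\fA$, and use its ideals to convert the two versions of the theorem into equivalent statements about elementary substructures (Theorem~\ref{LS}). It follows that even the weaker version implies dependent choice and the existence of nonmeasurable sets (Corollary~\ref{lower}). The same poset shows that a natural strengthening of Iwamura's lemma is equivalent to the axiom of choice (Theorem~\ref{ACequiv}). We then construct three symmetric extensions, which together give our main result (Theorem~\ref{main}). In the first of them every set can be made a well-ordered union of countable sets. We end by relating this to the axiom of multiple choice, and by posing two questions.

\section{Directed sets, choice principles, and symmetric extensions}

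This section fixes our conventions. All arguments take place in $\ZF$ unless we say otherwise.

\bigskip

\noindent
\textbf{\large Directed sets}
\smallskip

A \emph{chain} in a poset $P$ is a nonempty linearly ordered subset. A subset $D$ is \emph{directed} if it is nonempty and any two of its elements have an upper bound in $D$. A maximal element of a directed set is its greatest element. An \emph{ideal} of $P$ is a directed subset that is closed downward, and it is \emph{principal} if it has a greatest element. We call $P$ \emph{directed-complete}, \emph{chain-complete}, or \emph{well-complete} if, respectively, every directed subset, every chain, or every well-ordered chain has a supremum in $P$. Each of these properties implies the next.

Families of sets are ordered by inclusion. So a \emph{well-ordered} chain of sets is one that is well-ordered by $\subseteq$, whereas a \emph{well-orderable} set is one that admits some well-ordering. A \emph{filtration} of a directed set $D$ is a weakly increasing sequence $(D_\alpha)_{0<\alpha<\delta}$ of directed subsets with union $D$, where $\delta$ is a limit ordinal, such that $D_\gamma=\bigcup_{0<\alpha<\gamma}D_\alpha$ for all limit ordinals $\gamma<\delta$.

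\begin{remark}\label{sups}
Let $\cC$ be a chain of subsets of $P$, each having a supremum. Then $\{\sup C \mid C\in\cC\}$ is a chain with the same upper bounds as $\bigcup\cC$, and it is well-ordered if $\cC$ is. Hence, if $P$ is chain-complete, the subsets of $P$ having suprema are closed under unions of chains. If $P$ is well-complete, they are closed under unions of well-ordered chains. \hfill $\Box$
\end{remark}

\bigskip

\noindent
\textbf{\large Choice principles}
\smallskip

We write $|X|\leq|Y|$ if $X$ injects into $Y$, and $|X|<|Y|$ if moreover there is no bijection between them. A \emph{cardinal} is an initial ordinal, and finite sets count as countable. Besides the axiom of choice $\AC$, we refer to the following consequences of it, where $\lambda$ is an infinite cardinal. (See \cite{HR, Jech}.)
\begin{itemize}
\item $\DC_\lambda$: If $R\subseteq X^{<\lambda}\times X$ and every $s\in X^{<\lambda}$ is $R$-related to some element of $X$, then there is $f:\lambda\to X$ with $(f\res\alpha)\,R\,f(\alpha)$ for all $\alpha<\lambda$.
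\item $\ACWO$: Every ordinal-indexed family of nonempty sets has a choice function.
\item $\AC_2$: Every family of two-element sets has a choice function.
\item $\CF$: Every linearly ordered set has a cofinal well-ordered subset.
\end{itemize}
The principle $\DC_\omega$ is equivalent to \emph{dependent choice} $\DC$: if $R$ is a relation on a nonempty set satisfying $\forall x\,\exists y\,(x\,R\,y)$, then there is a sequence with $x_n\,R\,x_{n+1}$ for all $n<\omega$.

We use two facts that require no choice. First, $|\lambda\times\lambda|=\lambda$. Second, if $f$ is a finitary operation on an ordinal $\kappa$ and $\alpha\leq\kappa$, then the closure of the set $\alpha$ under $f$ has cardinality at most $\max(|\alpha|,\aleph_0)$.

\bigskip

\noindent
\textbf{\large Symmetric extensions}
\smallskip

Let $V$ be a model of $\ZFC$ containing a forcing poset $\PP$ and a group $\Gamma$ of automorphisms of $\PP$. Then $\Gamma$ acts on names by $\pi\dot x=\{(\pi\dot y,\pi p)\mid(\dot y,p)\in\dot x\}$, and
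$$p\Vdash\varphi(\dot x_1,\dots,\dot x_n) \quad\text{if and only if}\quad \pi p\Vdash\varphi(\pi\dot x_1,\dots,\pi\dot x_n).$$
Let $\mathcal{F}\in V$ be a filter of subgroups of $\Gamma$ that is closed under conjugation. A name is \emph{hereditarily symmetric} if its stabilizer belongs to $\mathcal{F}$ and all names occurring in it are hereditarily symmetric. If $G\subseteq\PP$ is $V$-generic, then the values $\dot x^G$ of these names form a transitive model $N$ of $\ZF$, with $V\subseteq N\subseteq V[G]$, called a \emph{symmetric extension} of $V$. (See \cite[Chapter 5]{Jech} or \cite[Section 2]{Karagila}.)

The symbol $\Vdash$ always refers to truth in $V[G]$. For a set $\cY\in V$ of names, $\cY^\bullet=\{(\dot y,1_\PP)\mid\dot y\in\cY\}$ names the set of their values. Likewise, a pair or an ordinal-indexed sequence of names in $V$ gives a canonical name for the pair or sequence of their values. That name is fixed by any automorphism fixing all the terms.

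\section{Suprema of directed sets}

Here are the classical results. The first is from \cite{Iwamura}, and the second is \cite[Proposition I.5.9]{Cohn}; see also \cite{Bruns, Markowsky}.

\begin{theorem}[Iwamura, Cohn]\label{classical}
Assume $\AC$.
\begin{enumerate}
\item[$(1)$] Every infinite directed set $D$ has a filtration with $|D_\alpha|<|D|$ for all $\alpha$.
\item[$(2)$] Well-completeness, chain-completeness, and directed-completeness are equivalent properties of a poset.
\end{enumerate}
\end{theorem}

\begin{notation}
We write $\IL$ (\emph{Iwamura's lemma}) for statement (1) above, and abbreviate four related statements as follows.

\medskip

($\CtoD$) \ Every chain-complete poset is directed-complete.

\smallskip

($\WC$) \ Every well-complete poset is chain-complete.

\smallskip

($\WD$) \ Every well-complete poset is directed-complete.

\smallskip

($\CU$) \ Every directed set is the union of a chain of well-orderable directed subsets.

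\medskip

\noindent
Thus $\WD$ is statement (2), and is equivalent to the conjunction of $\WC$ and $\CtoD$. \hfill $\Box$
\end{notation}

Since a chain has the same upper bounds as any cofinal subset, $\CF$ implies $\WC$. The following simple example shows that $\CtoD$ is not provable in $\ZF$.

\begin{example}
Suppose that $(A_n)_{n<\omega}$ is a family of disjoint pairs, no infinite subfamily of which has a choice function, as happens in Cohen's second model \cite[Chapter 5]{Jech}. Order $P=\bigcup_n A_n$ by letting $x<y$ when $x\in A_m$ and $y\in A_n$ with $m<n$. All chains in $P$ are finite, so $P$ is chain-complete. But $P$ is itself directed and has no greatest element. \hfill $\Box$
\end{example}

For well-orderable sets, the usual proof of Theorem~\ref{classical} needs no choice. We include it to make this visible.

\begin{lemma}\label{wo}
Let $D$ be a well-orderable directed set.
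\begin{enumerate}
\item[$(1)$] If $D$ is infinite, then it has a filtration with $|D_\alpha|<|D|$ for all $\alpha$.
\item[$(2)$] If $D$ is a directed subset of a well-complete poset $P$, then $D$ has a supremum in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the underlying set of $D$ with a cardinal $\kappa$. For finite $F\subseteq D$, let $u(F)$ be the least ordinal that is an upper bound of $F$ in $D$. If $\kappa=\omega$, put $D_0=\emptyset$ and $D_{n+1}=D_n\cup\{n\}\cup\{u(D_n\cup\{n\})\}$. Each $D_{n+1}$ is then finite and has a greatest element. If $\kappa>\omega$, then for $0<\alpha<\kappa$ let $D_\alpha$ be the closure of $\alpha$ under $(x,y)\mapsto u(\{x,y\})$. In both cases we obtain a filtration of the required kind.

(2) We use induction on the cardinal $|D|$. A finite directed set has a greatest element. For infinite $D$, apply (1), the inductive hypothesis, and Remark~\ref{sups}.
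\end{proof}

Combining Lemma~\ref{wo}(2) with Remark~\ref{sups} gives our first sufficient condition.

\begin{corollary}\label{CUimpliesCD}
$\CU$ implies $\CtoD$.
\end{corollary}

The second sufficient condition yields all of Theorem~\ref{classical}. In its proof we well-order small blocks of elements in place of the elements themselves.

\begin{proposition}\label{criterion}
Suppose that an infinite cardinal $\lambda$ has the following properties.
\begin{enumerate}
\item[$(\mathrm{a})$] Every set is the union of an ordinal-indexed family of sets of cardinality at most $\lambda$.
\item[$(\mathrm{b})$] The union of any $\lambda$-indexed family of sets of cardinality at most $\lambda$ has cardinality at most $\lambda$.
\end{enumerate}
Then $\IL$ and $\WD$ hold.
\end{proposition}

\begin{proof}
For a set $X$, let $w(X)$ be the least ordinal indexing a family as in (a) with union $X$. Then $w(X)$ is a cardinal, and is invariant under bijections.

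Let $D$ be a directed set that is not well-orderable, and let $\kappa=w(D)$. By (b), $\kappa>\lambda$. We shall construct a filtration of $D$ with $w(D_\alpha)<\kappa$ for all $\alpha$. Write $D=\bigcup_{\xi<\kappa}C_\xi$, where $|C_\xi|\leq\lambda$ and $C_0\neq\emptyset$. For $x,y\in D$, let $\zeta(x,y)$ be the least $\zeta$ such that $C_\zeta$ contains an upper bound of $x$ and $y$. For $\xi,\eta<\kappa$, set
$$Z(\xi,\eta)=\{\zeta(x,y)\mid x\in C_\xi,\ y\in C_\eta\}.$$
This is an image of the well-orderable set $C_\xi\times C_\eta$, so it has cardinality at most $\lambda$. Call $B\subseteq\kappa$ \emph{closed} if $Z(\xi,\eta)\subseteq B$ for all $\xi,\eta\in B$, and let $\cl(\alpha)$ be the smallest closed superset of $\alpha$.

\smallskip

\underline{Claim}: $|\cl(\alpha)|\leq\max(|\alpha|,\lambda)$ for all $\alpha<\kappa$.

We have $\cl(\alpha)=\bigcup_{n<\omega}B_n$, where $B_0=\alpha$ and $B_{n+1}=B_n\cup\bigcup_{\xi,\eta\in B_n}Z(\xi,\eta)$. If $\alpha<\lambda^+$, then (b) gives $|B_n|\leq\lambda$ by induction, and another application of (b) gives $|\cl(\alpha)|\leq\lambda$. Now suppose that $\alpha\geq\lambda^+$. Define $f:\kappa^3\to\kappa$ by letting $f(\xi,\eta,\gamma)$ be the $\gamma$th element of $Z(\xi,\eta)$ in increasing order, or $0$ if there is no such element. Each $Z(\xi,\eta)$ has order type less than $\lambda^+\leq\alpha$. So the closure of $\alpha$ under $f$ is a closed set. It has cardinality $|\alpha|$, which proves the claim.

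\smallskip

For $0<\alpha<\kappa$, put $D_\alpha=\bigcup_{\xi\in\cl(\alpha)}C_\xi$. This set is directed, because $\cl(\alpha)$ is closed and contains $0$. Increasing unions of closed sets are closed, so $\cl(\gamma)=\bigcup_{\alpha<\gamma}\cl(\alpha)$ for limit $\gamma$. Hence the $D_\alpha$ form a filtration of $D$, and $w(D_\alpha)\leq|\cl(\alpha)|<\kappa$ by the claim.

In particular, there is no bijection between $D_\alpha$ and $D$, so $|D_\alpha|<|D|$. Together with Lemma~\ref{wo}(1), this proves $\IL$. Finally, a directed subset $D$ of a well-complete poset has a supremum, by induction on $w(D)$. If $D$ is well-orderable, this is Lemma~\ref{wo}(2). Otherwise, each $D_\alpha$ has a supremum by the inductive hypothesis, and Remark~\ref{sups} applies.
\end{proof}

\section{The poset $D(\fA)$ and the elementary substructures of $\fA$}

We turn to the consequences of $\CtoD$, $\WD$, and $\CU$. In this section a \emph{structure} $\fA$ is a first-order structure in a countable language, with nonempty universe $A$. We identify substructures with their universes, and fix an enumeration $\varphi_k(y,x_1,\dots,x_{n_k})$, $k<\omega$, of the formulas of the language.

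\begin{definition}\label{DA}
Let $D(\fA)$ be the set of finite sequences of elements of $A$, and write $\ell(s)$ for the length of $s$. For $s,t\in D(\fA)$, put $s<t$ if the following hold:
\begin{enumerate}
\item[$(1)$] $\ell(s)<\ell(t)$ and $\ran(s)\subseteq\ran(t)$;
\item[$(2)$] whenever $k<\ell(s)$, $\bar a\in\ran(s)^{n_k}$, and $\fA\models\exists y\,\varphi_k(y,\bar a)$, there is $b\in\ran(t)$ with $\fA\models\varphi_k(b,\bar a)$.
\end{enumerate}
For $E\subseteq D(\fA)$, let $A_E=\bigcup_{s\in E}\ran(s)$. \hfill $\Box$
\end{definition}

Informally, each step upward supplies finitely many more existential witnesses. This takes the place of Skolem functions, which may not exist.

\begin{lemma}\label{DAlemma}
Let $\fA$ be a structure, and let $E\subseteq D(\fA)$.
\begin{enumerate}
\item[$(1)$] $D(\fA)$ is a directed poset with no greatest element.
\item[$(2)$] If $E$ is directed and has no greatest element, then $A_E$ is an elementary substructure of $\fA$.
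\item[$(3)$] If $E$ is a chain, then $A_E$ is countable.
\item[$(4)$] Suppose that $E$ is the union of a chain $\cC$ of directed sets, and let $\cC'$ consist of the members of $\cC$ with no greatest element. Then $E=\bigcup\cC'$, or $A_E$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation $<$ is irreflexive, and it is transitive because ranges increase along it. For given $s$ and $s'$, Definition~\ref{DA}(2) asks for only finitely many witnesses. Any sufficiently long sequence listing $\ran(s)$, $\ran(s')$, and such witnesses is strictly above both $s$ and $s'$.

(2) Suppose that $\bar a$ is a tuple from $A_E$ and $\fA\models\exists y\,\varphi_k(y,\bar a)$. As $E$ is directed and has no maximal element, there are $s<t$ in $E$ such that $\ell(s)>k$ and $\bar a\in\ran(s)^{n_k}$. Then $\ran(t)\subseteq A_E$ contains a witness. The conclusion follows from the Tarski--Vaught test, whose proof uses no choice.

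(3) The function $\ell$ is injective on $E$, so $E$ is countable. The set $A_E$ is the image of a subset of $E\times\omega$ under $(s,n)\mapsto s(n)$.

(4) Suppose that there is some $s\in E\setminus\bigcup\cC'$. The members of $\cC$ that contain $s$ have union $E$, and each has a greatest element. These greatest elements form a chain $E'$ that is cofinal in $E$. Hence $A_E=A_{E'}$, which is countable by (3).
\end{proof}

\begin{definition}
Let $\cE(\fA)$ be the smallest family of subsets of $A$ that contains all countable elementary substructures of $\fA$ and is closed under unions of chains. Define $\cE_w(\fA)$ in the same way, using only well-ordered chains. \hfill $\Box$
\end{definition}

Thus $A\in\cE(\fA)$ says that $\fA$ can be built from its countable elementary substructures by repeatedly taking unions of elementary chains.

\begin{theorem}\label{LS}
$\CtoD$ holds if and only if $A\in\cE(\fA)$ for every structure $\fA$. Similarly, $\WD$ holds if and only if $A\in\cE_w(\fA)$ for every structure $\fA$.
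\end{theorem}

\begin{proof}
Assume $\CtoD$, and let $\fA$ be a structure. Let $\cJ$ be the set of ideals $J$ of $D(\fA)$ such that $J$ is principal or $A_J\in\cE(\fA)$. We show that $\cJ$ is closed under unions of chains.

Let $\cC\subseteq\cJ$ be a chain. Its union $J$ is an ideal, which we may assume is not principal. Then $A_J$ is an elementary substructure by Lemma~\ref{DAlemma}(2), so $A_J\in\cE(\fA)$ if $A_J$ is countable. Otherwise, Lemma~\ref{DAlemma}(4) shows that $A_J$ is the union of the sets $A_K$, where $K$ ranges over the nonprincipal members of $\cC$. These sets form a chain in $\cE(\fA)$, so again $A_J\in\cE(\fA)$. Thus $J\in\cJ$.

It follows that $(\cJ,\subseteq)$ is chain-complete, and hence directed-complete. The principal ideals form a directed subset of $\cJ$, and the only ideal containing all of them is $D(\fA)$. Therefore $D(\fA)\in\cJ$. Since this ideal is not principal, $A=A_{D(\fA)}\in\cE(\fA)$.

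For the converse, let $D$ be a directed subset of a chain-complete poset $P$, and let $\fA=(D,\leq)$. Every countable elementary substructure of $\fA$ is directed, and so has a supremum in $P$ by Lemma~\ref{wo}(2). By Remark~\ref{sups}, every member of $\cE(\fA)$ has a supremum in $P$. By hypothesis, $D$ is such a member.

The second assertion has the same proof, with well-ordered chains throughout, since the chain of sets $A_K$ above is well-ordered whenever $\cC$ is.
\end{proof}

The next proof combines Theorem~\ref{LS} with two known arguments: the derivation of $\DC$ from the downward L\"owenheim--Skolem theorem, and Sierpi\'nski's application of Fubini's theorem to an ordering of the reals \cite{Sierpinski}.

\begin{corollary}\label{lower}
$\CtoD$ implies $\DC$. It also implies that $\R^2$ has a subset that is not Lebesgue measurable, and a subset without the Baire property.
\end{corollary}

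\begin{proof}
Let $\fA=(A,R)$ satisfy $\forall x\,\exists y\,(x\,R\,y)$. Since $\cE(\fA)$ is nonempty and chains are nonempty, $\fA$ has a countable elementary substructure. Enumerate it, and repeatedly take the first $R$-successor in the enumeration. This gives the sequence required by $\DC$.

With $\DC$, the standard theory of measure and category is available. Apply Theorem~\ref{LS} to $\R$, in the empty language. Countable sets are null and $\R$ is not, so there must be a chain $\cC$ of null sets whose union $U$ is not null. Let
$$T=\{(x,y)\in U\times U\mid\text{every member of $\cC$ that contains $y$ contains $x$}\}.$$
For each $y$, the set $\{x\mid(x,y)\in T\}$ is null. If $T$ were measurable, it would therefore be null, by Fubini's theorem. Since $\cC$ is a chain, $U\times U=T\cup T^{-1}$, and this set would be null as well. That contradicts Fubini's theorem, because $U$ is not null. For the Baire property, use meager sets and the Kuratowski--Ulam theorem in the same way.
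\end{proof}

The poset $D(\fA)$ extracts more choice from $\CU$.

\begin{proposition}\label{CUimpliesACWO}
$\CU$ implies $\ACWO$.
\end{proposition}

\begin{proof}
Let $(X_\xi)_{\xi<\mu}$ be a family of nonempty sets, where we may assume that $\mu$ is an infinite cardinal. Take a limit ordinal $\theta>\mu^+$ such that the family belongs to $V_\theta$. Let $\fA$ be $(V_\theta,\in)$, with a constant naming the family. By $\CU$, $D(\fA)$ is the union of a chain of well-orderable directed subsets $E$. Each corresponding $A_E$ is well-orderable, being an image of a subset of $E\times\omega$. Since $V_\theta$ is uncountable, parts (2) and (4) of Lemma~\ref{DAlemma} show that $V_\theta$ is the union of a chain $\cM$ of well-orderable elementary substructures.

\smallskip

\underline{Claim}: $|M\cap\mu^+|\geq\mu$ for some $M\in\cM$.

Suppose not. Then for each $\xi<\mu$ the set
$$B_\xi=\mu^+\cap\bigcap\{M\in\cM\mid\xi\in M\}$$
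has order type less than $\mu$. Given $\eta<\mu^+$, take $M\in\cM$ with $\eta\in M$. By our supposition there is some $\xi\in\mu\setminus M$. As $\cM$ is a chain, every member of $\cM$ containing $\xi$ includes $M$, and so $\eta\in B_\xi$. Now send $\eta$ to the pair consisting of the least $\xi$ with $\eta\in B_\xi$ and the order type of $B_\xi\cap\eta$. This injects $\mu^+$ into $\mu\times\mu$, a contradiction.

\smallskip

Take $M$ as in the claim, and a surjection $f:M\cap\mu^+\to\mu$. Since $f\in V_\theta$, there is $M'\in\cM$ with $M\subseteq M'$ and $f\in M'$. By elementarity, $f(\eta)\in M'$ for all $\eta\in M\cap\mu^+$, so $\mu\subseteq M'$. By elementarity again, $M'$ meets every $X_\xi$. A well-ordering of $M'$ now yields a choice function.
\end{proof}

We can now identify two strengthenings of Theorem~\ref{classical} that do reverse to $\AC$.

\begin{theorem}\label{ACequiv}
These statements are equivalent in $\ZF$.
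\begin{enumerate}
\item[$(1)$] $\AC$ holds.
\item[$(2)$] Every directed set is the union of a well-ordered chain of well-orderable directed subsets.
\item[$(3)$] $\WD$ and $\ACWO$ both hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), a chain with one member witnesses (2). Statement (2) implies $\WD$ by Lemma~\ref{wo}(2) and Remark~\ref{sups}, and it implies $\ACWO$ by Proposition~\ref{CUimpliesACWO}.

Assume (3), and let $P$ be the poset of well-orderable subsets of a set $X$. Given a well-ordered chain in $P$, we can use $\ACWO$ to choose a well-ordering of each member, and these combine to well-order the union. So $P$ is well-complete, and hence directed-complete. As $P$ is itself directed, it has a greatest element, which must be $X$.
\end{proof}

\section{The models $N_1$, $N_2$, and $N_3$}

Throughout this section, $V$ is a model of $\ZFC$ and $\lambda$ is an infinite cardinal of $V$. All three models are obtained by adding Cohen reals. As in Feferman's work \cite{Feferman}, our automorphisms change digits of these reals. It matters for the first model that each automorphism changes only finitely many digits in total.

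\begin{definition}\label{system}
A \emph{$\lambda$-system} is a triple $(I,H,\cI)\in V$, where $H$ is a group of permutations of the set $I$, and $\cI$ is an $H$-invariant family of proper subsets of $I$ that contains all finite subsets and is closed under subsets and under unions of $\lambda$ sets.

Given such a triple, let $\PP$ be the set of finite partial functions from $I\times\omega$ to $\{0,1\}$, ordered by reverse inclusion. Let $\row(p)$ be the projection of $\dom(p)$ to $I$. Each $h\in H$ acts on $\PP$ by $(hp)(h(i),n)=p(i,n)$. For finite $F\subseteq I\times\omega$, let $\tau_Fp$ be obtained by reversing the values of $p$ on $F\cap\dom(p)$. The automorphisms $\pi=h\tau_F$ form a group $\Gamma$, and we write $\bar\pi=h$. For $S\in\cI$, put
$$\Gamma_S=\{h\tau_F\mid h\text{ fixes $S$ pointwise and }F\cap(S\times\omega)=\emptyset\}.$$
Since $\Gamma_S\cap\Gamma_T=\Gamma_{S\cup T}$ and $\pi\Gamma_S\pi^{-1}=\Gamma_{\bar\pi[S]}$, these subgroups generate a filter closed under conjugation. We fix a $V$-generic $G\subseteq\PP$, and denote the resulting symmetric extension by $N(I,H,\cI)$. \hfill $\Box$
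\end{definition}

The poset $\PP$ has the countable chain condition, so $V$, $N(I,H,\cI)$, and $V[G]$ have the same cardinals. We say that $S\in\cI$ \emph{supports} a name $\dot x$ if $\Gamma_S$ fixes $\dot x$. In that case $\bar\pi[S]$ supports $\pi\dot x$.

By a \emph{pool} we mean a $\Gamma$-invariant set $\cY\in V$ of hereditarily symmetric names. For each $X\in N(I,H,\cI)$, some pool contains names for all elements of $X$: take the $\Gamma$-translates of the names occurring in a hereditarily symmetric name for $X$. Given a pool $\cY$ and $S\in\cI$, we write
$$\cY_S=\{\dot y\in\cY\mid S\text{ supports }\dot y\}\qquad\text{and}\qquad Y_S=\{\dot y^G\mid\dot y\in\cY_S\}.$$

\begin{example}\label{pairs}
For $i\in I$, let $a_i=\{n\mid p(i,n)=1\text{ for some }p\in G\}$. For finite $e\subseteq\omega$, the symmetric difference $a_i\triangle e$ has the name
$$\dot a_{i,e}=\{(\check n,p)\mid(i,n)\in\dom(p),\text{ and }p(i,n)=1\text{ if and only if }n\notin e\}.$$
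Here $h\tau_F\dot a_{i,e}=\dot a_{h(i),e\triangle F_i}$, where $F_i=\{n\mid(i,n)\in F\}$. For $\varepsilon\in\{0,1\}$, put
$$\dot b_{i,\varepsilon}=\{\dot a_{i,e}\mid|e|\equiv\varepsilon\ (\mathrm{mod}\ 2)\}^\bullet,\qquad\dot c_i=\{\dot b_{i,0},\dot b_{i,1}\}^\bullet.$$
All of these names are supported by $\{i\}$, and $\pi\dot c_i=\dot c_{\bar\pi(i)}$ for every $\pi\in\Gamma$. Hence, writing $c_i=\dot c_i^G$, the set $C=\{c_i\mid i\in I\}$ belongs to $N(I,H,\cI)$. Each $c_i$ has two elements. The $c_i$ are distinct, since $a_i\triangle a_j$ is infinite for $i\neq j$, by genericity. \hfill $\Box$
\end{example}

The following facts are of a standard kind; for the first, compare \cite[Section 3]{Karagila}.

\begin{lemma}\label{basic}
Let $N=N(I,H,\cI)$ for a $\lambda$-system $(I,H,\cI)$.
\begin{enumerate}
\item[$(1)$] Every function $f:\lambda\to N$ in $V[G]$ belongs to $N$. Consequently, a set in $N$ has cardinality at most $\lambda$ in $N$ if it does in $V[G]$, and $N$ satisfies $\DC_\lambda$ and condition $(\mathrm{b})$ of Proposition~\ref{criterion}.
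\item[$(2)$] For every pool $\cY$ and $S\in\cI$, the set $Y_S$ belongs to $N$ and is well-orderable there.
\item[$(3)$] The family $C$ has no choice function in $N$. Thus $\AC_2$ fails in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The range of $f$ lies in a rank-initial segment of $N$, so some pool $\cY$ contains names for all its elements. Using $\AC$ in $V[G]$, choose $g:\lambda\to\cY$ with $f(\xi)=g(\xi)^G$ for all $\xi$. Take a name $\dot g$ for $g$, and $p\in G$ forcing $\dot g:\check\lambda\to\check\cY$. In $V$, choose for each $\xi<\lambda$ a maximal antichain $W_\xi$ below $p$ such that every $q\in W_\xi$ decides $\dot g(\check\xi)$, say as the element $\dot y_{\xi,q}$ of $\cY$. Each $W_\xi$ is countable. So there is a single $S\in\cI$ that supports $\dot y_{\xi,q}$ and includes $\row(q)$, for all $\xi<\lambda$ and $q\in W_\xi$. Let $\dot z_{\xi,q}$ be the canonical name for the ordered pair of $\check\xi$ and $\dot y_{\xi,q}$. Then $\{(\dot z_{\xi,q},q)\mid\xi<\lambda,\ q\in W_\xi\}$ is a hereditarily symmetric name for $f$, supported by $S$.

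The remaining assertions follow, since each asks for a $\lambda$-sequence of elements of $N$ that exists in $V[G]$.

(2) Enumerate $\cY_S$ by an ordinal in $V$. The canonical name for the corresponding sequence is supported by $S$. So $N$ contains a surjection from an ordinal onto $Y_S$.

(3) Suppose that a choice function for $C$ has a name $\dot f$ supported by $S\in\cI$, and take $i\in I\setminus S$. For some $\varepsilon$, some $p\in G$ forces that $\dot f$ is a function with $\dot f(\dot c_i)=\dot b_{i,\varepsilon}$. Pick $n$ with $(i,n)\notin\dom(p)$. Then $\tau_{\{(i,n)\}}$ fixes $p$, $\dot f$, and $\dot c_i$, and exchanges $\dot b_{i,0}$ with $\dot b_{i,1}$. So $p$ also forces $\dot f(\dot c_i)=\dot b_{i,1-\varepsilon}$, a contradiction.
\end{proof}

In the first model we do not permute the Cohen reals at all.

\begin{proposition}\label{N1}
Let $N_1=N(I,H,\cI)$, where $I=\lambda^+$, the group $H$ is trivial, and $\cI$ consists of the subsets of $I$ of cardinality at most $\lambda$. Then $N_1$ satisfies condition $(\mathrm{a})$ of Proposition~\ref{criterion}, as well as $\IL$ and $\WD$. Moreover, $N_1$ contains a $\lambda^+$-indexed family of pairs with no choice function.
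\end{proposition}

\begin{proof}
Let $X\in N_1$, and let $\cY$ be a pool containing names for all elements of $X$. In $V$, enumerate the $\Gamma$-orbits in $\cY$ as $(O_\xi)_{\xi<\mu}$. Each name $O_\xi^\bullet$ is hereditarily symmetric and is fixed by all of $\Gamma$. Hence the sequence $(X_\xi)_{\xi<\mu}$ of their values belongs to $N_1$, and $X=\bigcup_{\xi<\mu}(X\cap X_\xi)$.

Here $\Gamma$ is the group of finite subsets of $I\times\omega$ under symmetric difference. So, for $S\in\cI$, the cosets of $\Gamma_S$ correspond to the finite subsets of $S\times\omega$, and there are at most $\lambda$ of them. Every member of $\cY$ is fixed by some $\Gamma_S$, and therefore $|O_\xi|\leq\lambda$ for all $\xi$. By Lemma~\ref{basic}(1), $|X_\xi|\leq\lambda$ in $N_1$. This proves (a). Condition (b) holds by the same lemma, so Proposition~\ref{criterion} gives $\IL$ and $\WD$.

Finally, $\Gamma$ fixes every $\dot c_i$, so the sequence $(c_i)_{i<\lambda^+}$ belongs to $N_1$. It has no choice function there, by Lemma~\ref{basic}(3).
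\end{proof}

For the other two models we need to move an arbitrary support into a prescribed one. The next definition adapts to forcing the notion of \emph{cofinal orbits}, which Zapletal \cite[Theorem 3.3]{Zapletal} uses to obtain $\ACWO$ in permutation models.

\begin{definition}
Let $(I,H,\cI)$ be a $\lambda$-system, and let $S\subseteq T$ be members of $\cI$. We say that $T$ \emph{absorbs} $S$ if, for every $U\in\cI$ and every finite $K\subseteq I\setminus S$, some $h\in H$ fixes $S$ pointwise and satisfies $h[U]\subseteq T\setminus K$. \hfill $\Box$
\end{definition}

\begin{lemma}\label{absorb}
Suppose that $T$ absorbs $S$. Let $\cY$ be a pool, let $\varphi$ be a formula, and let $x_1,\dots,x_n$ be sets having names supported by $S$. If $V[G]\models\varphi(\dot y^G,x_1,\dots,x_n)$ for some $\dot y\in\cY$, then $V[G]\models\varphi(z,x_1,\dots,x_n)$ for some $z\in Y_T$.
\end{lemma}

\begin{proof}
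Let $\dot x_1,\dots,\dot x_n$ be the given names, and take $p\in G$ forcing $\varphi(\dot y,\dot x_1,\dots,\dot x_n)$. Choose $U\in\cI$ that supports $\dot y$ and includes $\row(p)$. Given $q\leq p$, there is $h\in H$ fixing $S$ pointwise such that $h[U]\subseteq T$ and $h[U]\cap\row(q)\subseteq S$. Every common point of $\dom(hp)$ and $\dom(q)$ then lies in $S\times\omega$, where $hp$ coincides with $p$. So $q\cup hp$ is a condition. It forces $\varphi(h\dot y,\dot x_1,\dots,\dot x_n)$, and $h\dot y\in\cY_T$ because $h[U]$ supports $h\dot y$.

Thus the conditions that force $\varphi(\dot z,\dot x_1,\dots,\dot x_n)$ for some $\dot z\in\cY_T$ are dense below $p$, and one of them belongs to $G$.
\end{proof}

The second model is a forcing analogue of the permutation model with bounded sets of rationals as supports; see \cite[Example 3.7]{Zapletal}. We index the Cohen reals by an ordered field with no cofinal subset of cardinality at most $\lambda$. To obtain such a field, start from the rationals and adjoin an infinitely large transcendental element $\lambda^+$ times, taking unions at limit stages.

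\begin{proposition}\label{N2}
Let $N_2=N(I,H,\cI)$, where $I$ is an ordered field as above, $H$ is the group of all order-preserving permutations of $I$, and $\cI$ consists of the subsets of $I$ that are bounded above. Then $N_2$ satisfies $\CU$, $\CtoD$, and $\ACWO$, but not $\WC$.
\end{proposition}

\begin{proof}
The choice of $I$ ensures that $(I,H,\cI)$ is a $\lambda$-system. For $l\in I$, write $I_l=\{i\in I\mid i\leq l\}$.

\smallskip

\underline{Claim 1}: If $l<m$, then $I_m$ absorbs $I_l$.

Let $U\in\cI$, and let $K\subseteq I\setminus I_l$ be finite. Take an upper bound $u>l$ of $U$, and take $m'$ with $l<m'\leq m$ that is less than every element of $K$. Define $h(i)=i$ for $i\leq l$, and
$$h(i)=l+\frac{m'-l}{u-l}\,(i-l)\qquad\text{for }i>l.$$
Then $h\in H$ and $h[U]\subseteq I_{m'}\subseteq I_m\setminus K$.

\smallskip

\underline{Claim 2}: $\CU$ holds in $N_2$.

Let $(D,\leq_D)\in N_2$ be a directed poset, with a name supported by $I_k$. Let $\cY$ be a pool containing names for all elements of $D$. For $m\in I$, put
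$$\dot Z_m=\Big(\bigcup_{l<m}\cY_{I_l}\Big)^\bullet,\qquad Z_m=\dot Z_m^G=\bigcup_{l<m}Y_{I_l}.$$
Since $\pi[\cY_{I_l}]=\cY_{I_{\bar\pi(l)}}$, we have $\pi\dot Z_m=\dot Z_{\bar\pi(m)}$ for all $\pi\in\Gamma$. So $\dot Z_m$ is supported by $I_m$, and $\{\dot Z_m\mid m>k\}^\bullet$ is supported by $I_k$. It follows that
$$\cC=\{D\cap Z_m\mid m>k\}$$
belongs to $N_2$. This family is a chain with union $D$. Its members are well-orderable in $N_2$ by Lemma~\ref{basic}(2), as $Z_m\subseteq Y_{I_m}$.

It remains to check that $D\cap Z_m$ is directed for $m>k$. Let $F\subseteq D\cap Z_m$ be finite, possibly empty. Choose $l$ and $l'$ such that $k\leq l<l'<m$ and $F\subseteq Y_{I_l}$. The poset $D$ and the elements of $F$ have names supported by $I_l$, and $F$ has an upper bound in $D$. By Claim 1 and Lemma~\ref{absorb}, it has one in $D\cap Y_{I_{l'}}\subseteq D\cap Z_m$. This proves Claim 2.

\smallskip

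Now $\CtoD$ holds by Corollary~\ref{CUimpliesCD}, and $\ACWO$ holds by Proposition~\ref{CUimpliesACWO}. If $\WC$ also held, then $N_2$ would satisfy $\WD$, and hence $\AC$ by Theorem~\ref{ACequiv}. This is ruled out by Lemma~\ref{basic}(3).
\end{proof}

The third model allows all permutations. It is known that neither $\ACWO$ nor $\CF$ implies $\AC$ (see \cite{HR}; the result for $\CF$ is due to Morris \cite{Morris}). What we need is that together they do not imply $\CtoD$.

\begin{proposition}\label{N3}
Let $N_3=N(I,H,\cI)$, where $I=\lambda^+$, $H$ is the full symmetric group of $I$, and $\cI$ consists of the subsets of $I$ of cardinality at most $\lambda$. Then $N_3$ satisfies $\ACWO$, $\CF$, and $\WC$, but not $\CtoD$.
\end{proposition}

\begin{proof}
Suppose that $S\subseteq T$ are in $\cI$ and $|T\setminus S|=\lambda$. For $U\in\cI$ and finite $K\subseteq I\setminus S$, there is an injection of $U\setminus S$ into $T\setminus(S\cup K)$, and it extends to a permutation of $I\setminus S$. So $T$ absorbs $S$. Now let $(X_\xi)_{\xi<\mu}\in N_3$ be a family of nonempty sets with a name supported by $S$, and let $\cY$ be a pool containing names for all elements of its union. By Lemma~\ref{absorb}, the well-orderable set $Y_T$ meets every $X_\xi$. Hence $\ACWO$ holds.

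To prove $\CF$, let $L\in N_3$ be a linearly ordered set. Take $S\in\cI$ supporting a name $\dot L$ for $L$ with its order, and a pool $\cY$ containing names for all elements of $L$. For $U\subseteq I$, write $p\res U$ for the restriction of $p$ to $U\times\omega$.

\smallskip

\underline{Claim 1}: If $p$ forces a statement $\varphi$ whose parameters are supported by $U$, then $p\res U$ forces $\varphi$.

Otherwise some $q\leq p\res U$ forces $\neg\varphi$. The set $F$ of points of $\dom(p)\cap\dom(q)$ at which $p$ and $q$ disagree is disjoint from $U\times\omega$. Then $\tau_Fp$ forces $\varphi$ and is compatible with $q$, which is impossible.

\smallskip

\underline{Claim 2}: Let $U,T\in\cI$ satisfy $U\cap T=S$ and $|T\setminus S|=\lambda$. Then every element of $L\cap Y_U$ has an upper bound in $L\cap Y_T$.

Let $\dot x\in\cY_U$, and let $p\in G$ force that $\dot L$ is linearly ordered and contains $\dot x$. Given $q\leq p$, put $q_0=q\res U$. By Claim 1, $q_0$ forces the same statement. Choose $U'\subseteq T\setminus(S\cup\row(q))$ with $|U'|=|U\setminus S|$. Let $h\in H$ exchange $U\setminus S$ with $U'$, fix all other points, and satisfy $h^2=1$. Then $h\dot L=\dot L$, and $h\dot x$ is supported by $S\cup U'\subseteq T$.

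The union $q_1=q_0\cup hq_0$ is a condition fixed by $h$, and it forces $\dot x$ and $h\dot x$ to be comparable elements of $\dot L$. So there is $r\leq q_1$ that forces $\dot x\leq h\dot x$ or forces $h\dot x\leq\dot x$. Replacing $r$ with $hr$ if necessary, we may assume the former. By Claim 1, $r'=r\res(U\cup U')$ also forces $\dot x\leq h\dot x$. Moreover, $r'$ is compatible with $q$, since $r'\leq q\res U$ and $\row(q)\cap U'=\emptyset$. Thus the conditions that force $\dot x\leq\dot z$ in $\dot L$ for some $\dot z\in\cY_T$ are dense below $p$. This proves Claim 2.

\smallskip

Fix $T\in\cI$ with $S\subseteq T$ and $|T\setminus S|=\lambda$. Given $x\in L$, choose $U\in\cI$ with $T\subseteq U$ and $x\in Y_U$. Then choose $T'\in\cI$ with $U\cap T'=S$ and $|T'\setminus S|=\lambda$. Applying Claim 2 first to $(U,T')$ and then to $(T',T)$ gives an upper bound of $x$ in $L\cap Y_T$. So $L\cap Y_T$ is cofinal in $L$, and by Lemma~\ref{basic}(2) it has an enumeration by an ordinal in $N_3$. The terms of this enumeration that exceed all earlier terms form a cofinal well-ordered subset of $L$. Hence $\CF$ holds, and with it $\WC$.

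Finally, let $C$ be as in Example~\ref{pairs}, and let $Q$ be the poset, computed in $N_3$, of subsets of $C$ of cardinality at most $\lambda$. It is directed, and it has no greatest element because $|C|=\lambda^+$ in $V[G]$. So the next claim shows that $\CtoD$ fails.

\smallskip

\underline{Claim 3}: $Q$ is chain-complete in $N_3$.

Let $\cC\in N_3$ be a chain in $Q$, with a name $\dot\cC$ supported by $S'\in\cI$. By Lemma~\ref{basic}(1), it suffices to show that $\bigcup\cC\subseteq\{c_i\mid i\in S'\}$. Suppose instead that $c_i\in B\in\cC$, where $i\notin S'$. As $|B|\leq\lambda$, there is $j\in I\setminus S'$ with $c_j\notin B$. Take $p\in G$ forcing that $\dot\cC$ is a chain, some member of which contains $\dot c_i$ but not $\dot c_j$. Let $h$ be the transposition of $i$ and $j$, and let $F\subseteq\{i,j\}\times\omega$ be the set of points of $\dom(p)\cap\dom(hp)$ at which $p$ and $hp$ disagree. Then $\pi=\tau_Fh$ belongs to $\Gamma_{S'}$, and $\pi p$ is compatible with $p$. But $\pi p$ forces that some member of $\dot\cC$ contains $\dot c_j$ and not $\dot c_i$. So $p\cup\pi p$ forces a chain to have two incomparable members, a contradiction.
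\end{proof}

Putting the three models together, we obtain the answer to the Reversal Question.

\begin{theorem}\label{main}
Let $V$ be a model of $\ZFC$, and let $\lambda$ be an infinite cardinal of $V$. Then each of the following holds, together with $\ZF+\DC_\lambda+\neg\AC_2$, in a symmetric extension of $V$ with the same cardinals.
\begin{enumerate}
\item[$(1)$] $\IL+\WD+\neg\ACWO$.
\item[$(2)$] $\CtoD+\ACWO+\neg\WC$.
\item[$(3)$] $\WC+\ACWO+\neg\CtoD$.
\end{enumerate}
Consequently, if $\ZF$ is consistent, then $\IL$ does not imply $\AC$, neither of $\CtoD$ and $\WC$ implies the other, and none of the $\ZF$-provable implications
$$\AC\ \Longrightarrow\ \WD\ \Longrightarrow\ \CtoD\ \Longrightarrow\ \DC$$
can be reversed in $\ZF$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic} and Propositions~\ref{N1}, \ref{N2}, and~\ref{N3}, the models $N_1$, $N_2$, and $N_3$ witness (1), (2), and (3), respectively. The displayed implications hold by Theorem~\ref{classical}, the definitions, and Corollary~\ref{lower}. Their converses fail in $N_1$, $N_2$, and $N_3$, in that order. As usual, carrying out the constructions over G\"odel's constructible universe, with $\lambda=\omega$, turns them into consistency proofs relative to $\ZF$.
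\end{proof}

The first two models also show that both requirements in Theorem~\ref{ACequiv}(2) are needed. In $N_1$ every infinite directed set is the union of a well-ordered chain of smaller directed subsets, but these cannot always be taken well-orderable. In $N_2$ the subsets can be taken well-orderable, but the chain cannot always be well-ordered.

\section{Multiple choice and linear orderings}

The axiom of multiple choice asks for a function selecting a nonempty finite subset from each member of a given family of nonempty sets. L\'evy \cite{Levy} showed that it holds exactly when every set is a well-ordered union of finite sets, and in $\ZF$ it is equivalent to $\AC$ \cite[Theorem 9.1]{Jech}. The model $N_1$ shows that the latter equivalence is lost when ``finite'' is replaced with ``countable.''

\begin{corollary}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following two statements.
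\begin{enumerate}
\item[$(1)$] For every family of nonempty sets, some function selects a nonempty countable subset of each member.
\item[$(2)$] Some family of $\aleph_1$ pairs has no choice function.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in $N_1$ with $\lambda=\omega$, where $\DC$ and (2) have already been verified. By Proposition~\ref{N1}, the union of a given family can be written as $\bigcup_{\xi<\mu}C_\xi$ with each $C_\xi$ countable. From a member $X$ of the family, select the first nonempty set of the form $X\cap C_\xi$.
\end{proof}

Since $\AC_2$ fails in all our models, each contains a set that cannot be linearly ordered, and so the Boolean prime ideal theorem fails in each. That theorem does not imply $\DC$ \cite[Chapter 7]{Jech}, and therefore does not imply $\CtoD$, by Corollary~\ref{lower}. Thus neither of the two statements implies the other. We do not know the strength of their conjunction.

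\begin{question}
Does $\CtoD$, or $\WD$, imply $\AC$ in the presence of the Boolean prime ideal theorem? What if one assumes only that every set can be linearly ordered?
\end{question}

Lastly, the classical derivation of $\WD$ from $\IL$ is an induction on cardinality, which is not available in $\ZF$ for arbitrary sets. In Proposition~\ref{criterion} we could use the invariant $w$ in its place.

\begin{question}
Does either of $\IL$ and $\WD$ imply the other in $\ZF$?
\end{question}

\end{document}
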